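\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathcal{C}^k}
\newcommand{\I}{\mathcal{I}^k}
\newcommand{\E}{\mathcal{E}}

\title{A pathwise approach to the edge of multilevel Dyson Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Shkolnikov proved that, for $\beta\ge4$, the spacings between the rightmost particles on the top levels of a multilevel Dyson Brownian motion converge to a stationary diffusion with local interactions. We give a short proof of their theorem. The spacings are the image of a perturbed Brownian motion under a deterministic Lipschitz map, and a single first moment estimate controls both the perturbation and the initial condition. The argument covers all $\beta>2$, and all $\beta>0$ at a fixed time.
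\end{abstract}

\maketitle

\section{Introduction}

This article is about the way in which a particle system with local interactions emerges from a general $\beta$ random matrix model. For $\beta=2$, links between largest eigenvalues and totally asymmetric exclusion processes go back to \cite{Jo}, \cite{Bar}. A particularly transparent one is due to Warren \cite{Wa}, who coupled Dyson Brownian motions of different dimensions in such a way that their rightmost particles form a Brownian version of the TASEP.

\medskip

Gorin and Shkolnikov \cite{GS1} extended Warren's coupling to general $\beta$. Throughout we write $\theta=\beta/2$. For $\beta>2$ the \emph{multilevel Dyson Brownian motion} $X=(X^n_j)_{1\le j\le n\le N}$ starts from zero, lives in the cone defined by the interlacing inequalities $x^n_j\le x^{n-1}_j\le x^n_{j+1}$, and solves
\begin{equation}\label{eq_multilevel}
\dd X^n_j=\sum_{l=1}^{n-1}\frac{(\theta-1)\,\dd t}{X^n_j-X^{n-1}_l}-\sum_{l\ne j}\frac{(\theta-1)\,\dd t}{X^n_j-X^n_l}+\dd W^n_j,\qquad 1\le j\le n\le N,
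\end{equation}
with independent standard Brownian motions $W^n_j$. The law of $X(t)$ is the Hermite $\beta$ corners process of variance $t$, which makes sense for every $\beta>0$. We recall the details in Section \ref{Section_prelim}.

Each particle in \eqref{eq_multilevel} interacts with two entire levels. The discovery of \cite{GS2} is that, at the edge, only one of these interactions survives as $N\to\infty$. To state it, fix $k\in\nn$ and $T_0>0$, and consider the spacings
\begin{equation}\label{eq_spacings}
G^N_i(t)=X^{N+1-i}_{N+1-i}(NT_0+t)-X^{N-i}_{N-i}(NT_0+t),\qquad i=1,\dots,k,\quad t\ge0.
\end{equation}
The limit is described by the constant $v$ and the Gamma distribution $\mu$ given by
\[
v=\sqrt{\frac{\beta}{2T_0}},\qquad \mu(\dd x)=\frac{v^\theta}{\Gamma(\theta)}\,x^{\theta-1}e^{-vx}\,\dd x,\quad x>0.
\]

\begin{theorem}[Theorems \ref{Theorem_fixed} and \ref{Theorem_dynamic}]\label{Theorem_intro}
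For $\beta>0$ and each fixed $t\ge0$, the law of $G^N(t)$ converges to $\mu^{\otimes k}$. For $\beta>2$, the process $G^N$ converges in law, in the topology of uniform convergence on compact sets, to a stationary Markov process $R$. One has $R_i=Z_i-Z_{i+1}$, where $Z_1\ge\dots\ge Z_{k+1}$ is the unique weak solution of
\begin{equation}\label{eq_Z}
\dd Z_i=\frac{(\theta-1)\,\dd t}{Z_i-Z_{i+1}}+\dd B_i,\quad i=1,\dots,k,\qquad\quad \dd Z_{k+1}=v\,\dd t+\dd B_{k+1}
\end{equation}
with $Z_{k+1}(0)=0$ and initial spacings of law $\mu^{\otimes k}$. Here $B_1,\dots,B_{k+1}$ are independent standard Brownian motions.
\end{theorem}

\begin{rmk}
For $\beta\ge1$ in the first assertion and $\beta\ge4$ in the others, this is the main result of \cite{GS2} (Theorems 3.6 and 4.1 there; we use the numbering of the arXiv version). Theorems 1.1, 1.6 and 1.7 there are the case $T_0=2/\beta$, $v=\beta/2$. The drift of $Z_{k+1}$ is printed as $1$ in the last of these and should be read as $v$, in agreement with their Theorem 4.1.
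\end{rmk}

The proof in \cite{GS2} has two parts. The fixed time part bounds the inverse distance between the two largest eigenvalues by analyzing conditional densities, with the help of bulk rigidity and of tail estimates at the edge. The dynamic part proves tightness from a second moment bound and a comparison with Bessel processes, solves the limiting equation by changes of measure, and identifies limit points through a martingale problem. Later, Huang \cite{Hu} obtained the fixed time statement for minors of real and complex Wigner matrices, relying on rigidity and edge universality. We are not aware of a second proof of the dynamic statement. Stationary systems of the type \eqref{eq_Z} are studied in their own right in \cite{OO}, \cite{Sh}.

\medskip

Our proof replaces these steps by three observations. First, the particles at macroscopic distance from the edge already account for the whole mean of the force acting on the rightmost particle. Since this force is a sum of positive terms, nothing is left for the nearby particles, and this is the only estimate that we need. Second, the solution of the equations for the spacings is a Lipschitz function of the driving path. Convergence, uniqueness and the Markov property all follow from this. Third, Fatou's lemma shows that the limit satisfies its equation up to a nonnegative error, and the Gamma marginals force the mean of that error to vanish.

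\medskip

Several ingredients are borrowed. From \cite{GS2} we take the idea of comparing an integration by parts formula (credited there to Guionnet and Zeitouni) with the semicircle law, the use of interlacing to cancel the long sums in \eqref{eq_multilevel}, and the treatment of level $N-k$ as a Dyson Brownian motion. We prove what we need of these, and no result of \cite{GS2} is assumed. Describing one level by the zeros of a random rational function goes back to Dixon \cite{Di} and Anderson \cite{An}. Equations of this kind are used for the edge spacings in \cite{Hu}, for the bulk in \cite{NV}, and in the recent works \cite{BX}, \cite{LS}. Our solution map is an analogue of the Skorokhod reflection map, which was applied to the $\beta=2$ multilevel process in \cite{GS0}. Exploiting the monotonicity of a singular drift in this way is classical, cf.\ \cite{Ce}, \cite{CL}.

\medskip

Section \ref{Section_prelim} collects the known facts that we use. Section \ref{Section_fixed} contains the edge estimate and the fixed time limit, and Section \ref{Section_dynamic} the dynamic limit. In the appendix, which is not needed for Theorem \ref{Theorem_intro}, we note that the same map gives the Feller property conjectured in \cite{GS2}.

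\section{Preliminaries}\label{Section_prelim}

For $x_1<\dots<x_n$ put $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and
\[
S(x)=\sum_{j=1}^{n-1}\frac1{x_n-x_j},\qquad \delta(x)=\frac1{x_n-x_{n-1}}.
\]
The \emph{Hermite $\beta$ ensemble} of size $n$ and variance $t$ is the law on such vectors with density proportional to $\Delta(x)^\beta\exp(-\sum_j x_j^2/(2t))$. In the \emph{Hermite $\beta$ corners process} of variance $t$ the top level $X^N$ has this law with $n=N$, and $X^N,X^{N-1},\dots,X^1$ is a Markov chain with the transition densities
\begin{equation}\label{eq_kernel}
\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\,\Delta(y)\,\Delta(x)^{1-2\theta}\prod_{i,j}|x_j-y_i|^{\theta-1},\qquad x_1<y_1<x_2<\dots<y_{n-1}<x_n.
\end{equation}
Every level $X^n$ is then a Hermite $\beta$ ensemble of size $n$ and variance $t$, see \cite[Section 1]{GS1}. One step of the chain can be sampled as follows.

\begin{proposition}[\cite{Di}, \cite{An}, {\cite[Section 4.2]{For}}]\label{Proposition_DA}
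Let $x_1<\dots<x_n$, and let $w_1,\dots,w_n$ be independent with density $w^{\theta-1}e^{-w}/\Gamma(\theta)$. Then the $n-1$ ordered zeros of $z\mapsto\sum_j w_j/(z-x_j)$ have the density \eqref{eq_kernel}.
\end{proposition}

This is a change of variables: the Dirichlet vector $w_j/\sum_l w_l$ equals $\prod_i(x_j-y_i)/\prod_{l\ne j}(x_j-x_l)$, and its Jacobian in $y$ is $\Delta(y)/\Delta(x)$ by Cauchy's determinant.

\medskip

The only asymptotic input is the pair of laws of large numbers for the spectrum and for its edge.

\begin{proposition}\label{Proposition_LLN}
Let $\beta>0$ and let $x$ be the Hermite $\beta$ ensemble of size $n$ and variance $n/\theta$. As $n\to\infty$, the measures $\frac1n\sum_j\boldsymbol\delta_{x_j/n}$ converge weakly, in probability, to $\sigma(\dd u)=\frac1{2\pi}\sqrt{4-u^2}\,\mathbf 1_{[-2,2]}(u)\,\dd u$. Moreover, $\ev|x_n/n-2|\to0$.
\end{proposition}

For the first claim see \cite[Section 2.6]{AGZ}. For $\beta\ge1$ the second one is contained in \cite[Corollary 3 and the paragraph after it]{LR}.

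\begin{rmk}
The second claim also has an elementary proof, valid for all $\beta>0$. By \cite{DE}, $x/n$ is distributed as the spectrum of $(\beta n)^{-1/2}J$, where $J$ is symmetric tridiagonal with independent entries: $N(0,2)$ variables $g_j$ on the diagonal and $\chi_{j\beta}$, $j<n$, next to it. Hence,
\[
g_1\le\sqrt{\beta n}\;x_n/n\le2\sqrt{\beta n}+\max_j|g_j|+2\max_j\big|\chi_{j\beta}-\sqrt{j\beta}\big|.
\]
The variables under the maxima have uniformly bounded fourth moments, so both maxima have mean $O(n^{1/4})$ and $\ev(x_n/n-2)_+\to0$. Further, $(2-x_n/n)_+$ tends to $0$ in probability by the semicircle law, and it is uniformly integrable by the left inequality.
\end{rmk}

Finally, we recall the properties that define the process $X$.

\begin{theorem}[\cite{GS1}, \cite{BS}]\label{Theorem_known}
Let $\beta>2$ and $N\in\nn$, and consider solutions of \eqref{eq_multilevel} in the interlacing cone.
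\begin{enumerate}[(a)]
\item From every interior point of the cone there is a weak solution, and it is unique in law.
\item There is a weak solution $X$ with $X(0)=0$, unique in law, such that $X(t)$ is the Hermite $\beta$ corners process of variance $t$ for every $t>0$.
\item Each level $X^n$ of the latter solution is a $\beta$ Dyson Brownian motion. In particular, $X^n_n(t)-\theta\int_0^tS(X^n(s))\,\dd s$ is a standard Brownian motion in the filtration generated by $X^n$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 4.1]{GS1}. Parts (b) and (c) are proved in \cite{GS1} for $\beta\ge4$, and in \cite[Theorem 1.1]{BS} for all $\beta>2$.

\section{The spacings at a fixed time}\label{Section_fixed}

In this section $\beta>0$ is arbitrary, and $G^N(t)$ is defined by \eqref{eq_spacings} from the corners process of variance $NT_0+t$. We prove the following two statements.

\begin{lemma}\label{Lemma_edge}
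Let $x$ be the Hermite $\beta$ ensemble of size $n$ and variance $t_n$, where $t_n/n\to T_0$. Then
\[
\lim_{n\to\infty}\ev\,|\theta S(x)-v|=0,\qquad \lim_{n\to\infty}\ev\,\delta(x)=0.
\]
\end{lemma}

\begin{theorem}\label{Theorem_fixed}
For every $t\ge0$ the law of $G^N(t)$ converges weakly to $\mu^{\otimes k}$ as $N\to\infty$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{Lemma_edge}]
Passing from variance $n/\theta$ to variance $t_n$ divides $S$ and $\delta$ by $\sqrt{\theta t_n/n}$, which tends to $\theta/v$. So we may take $t_n=n/\theta$ and show that $S\to1$ and $\delta\to0$ in $L^1$.

The density $p$ of $x$ satisfies $\partial_{x_n}p=\beta\,\big(S-x_n/(2n)\big)\,p$, and it vanishes at $x_n=x_{n-1}$ and at $x_n=\infty$. Integrating this identity gives
\begin{equation}\label{eq_parts}
\ev\,S=\frac{\ev\,x_n}{2n}\longrightarrow1.
\end{equation}
For $\eps>0$ consider the truncated sum
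\[
S_\eps=\frac1n\sum_{j=1}^{n-1}h_\eps\Big(\frac{x_n}n-\frac{x_j}n\Big),\qquad h_\eps(u)=\frac1{\max(u,\eps)}.
\]
Since $h_\eps$ is bounded and Lipschitz, Proposition \ref{Proposition_LLN} shows that $S_\eps$ converges in probability, and hence in $L^1$, to $s_\eps=\int h_\eps(2-u)\,\sigma(\dd u)$. As $\eps\downarrow0$,
\[
s_\eps\uparrow\int\frac{\sigma(\dd u)}{2-u}=\frac1\pi\int_0^\pi(1+\cos\varphi)\,\dd\varphi=1.
\]
Each term of $S$ dominates the corresponding term of $S_\eps$. Therefore,
\[
|S-1|\le(S-S_\eps)+|S_\eps-1|,\qquad \delta\le(S-S_\eps)+\frac1{\eps n}.
\]
By \eqref{eq_parts}, $\ev(S-S_\eps)\to1-s_\eps$. Thus the upper limits of $\ev|S-1|$ and $\ev\,\delta$ are at most $2(1-s_\eps)$, and we let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_fixed}]
Starting from level $N$, generate the lower levels by Proposition \ref{Proposition_DA}, with a new independent family of weights at each step. Consider the step from level $n=N+1-i$. Write $x$ for this level, $w_1,\dots,w_n$ for the weights, and $g=G^N_i(t)$. The largest zero is $x_n-g\in(x_{n-1},x_n)$, so that $0<g\delta<1$ and
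\[
\frac{w_n}g=\sum_{j=1}^{n-1}\frac{w_j}{x_n-x_j-g}.
\]
The $j$-th denominator lies between $(1-g\delta)(x_n-x_j)$ and $x_n-x_j$. With $U=\sum_{j<n}w_j/(x_n-x_j)$ this gives $U\le w_n/g\le U/(1-g\delta)$, or equivalently
\begin{equation}\label{eq_sandwich}
\frac U{w_n}\le\frac1g\le\frac U{w_n}+\delta.
\end{equation}
Given $x$, the variable $U$ has mean $\theta S$ and variance $\theta\sum_{j<n}(x_n-x_j)^{-2}\le\theta S\delta$. By Lemma \ref{Lemma_edge} and Chebyshev's inequality, $U\to v$ and $\delta\to0$ in probability. Now \eqref{eq_sandwich} shows that $1/g-v/w_n\to0$ in probability. The variables $w_n/v$ from the $k$ steps are independent with law $\mu$, and the theorem follows.
\end{proof}

\section{The spacings as a process}\label{Section_dynamic}

\subsection{Statement}

From here on $\beta>2$, and we put $a=\theta-1>0$. Let $\C$ be the space of continuous paths $[0,\infty)\to[0,\infty)^k$, and let $\I$ be the space of continuous paths $f:[0,\infty)\to\rr^k$ with $f(0)\in[0,\infty)^k$. Both carry the topology given by the seminorms $\|f\|_T=\max_i\sup_{t\le T}|f_i(t)|$.

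\begin{theorem}\label{Theorem_dynamic}
For $\beta>2$ the system
\begin{equation}\label{eq_R}
\begin{split}
\dd R_i&=\Big(\frac a{R_i}-\frac a{R_{i+1}}\Big)\,\dd t+\dd B_i-\dd B_{i+1},\qquad i=1,\dots,k-1,\\
\dd R_k&=\Big(\frac a{R_k}-v\Big)\,\dd t+\dd B_k-\dd B_{k+1}
\end{split}
\end{equation}
with initial law $\mu^{\otimes k}$ has a strong solution $R$ in $[0,\infty)^k$, which is unique pathwise and in law. It is a stationary Markov process and is the process of spacings of \eqref{eq_Z}. As $N\to\infty$, $G^N$ converges to $R$ in law on $\C$.
\end{theorem}

We treat \eqref{eq_R} one path at a time. Call $r\in\C$ a \emph{solution with input} $f\in\I$ if the integrals below are finite and, for $i=1,\dots,k$ and $t\ge0$,
\begin{equation}\label{eq_path}
r_i(t)=f_i(t)+A_i(t)-A_{i+1}(t),\qquad\text{where}\quad A_i(t)=\int_0^t\frac{a\,\dd s}{r_i(s)},\quad A_{k+1}=0.
\end{equation}
Equivalently, $\sum_{j\ge i}(r_j-f_j)=A_i$ for $i=1,\dots,k$. The system \eqref{eq_R} says that $R$ is a solution with input $R(0)+V$, where
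\begin{equation}\label{eq_V}
V_i(t)=B_i(t)-B_{i+1}(t)-vt\,\mathbf 1_{\{i=k\}}.
\end{equation}
We show that solutions depend continuously on inputs, and then that $G^N$ is a solution whose input converges.

\subsection{The solution map}

\begin{lemma}\label{Lemma_map}
There is a map $\Phi:\I\to\C$ such that every solution with input $f$ equals $\Phi(f)$, and such that for all $f,\tilde f\in\I$ and $s,t,T\ge0$, with $r=\Phi(f)$,
\begin{gather}
\|\Phi(f)-\Phi(\tilde f)\|_T\le2k\,\|f-\tilde f\|_T,\label{eq_Lip}\\
r(s+\cdot)=\Phi\big(r(s)+f(s+\cdot)-f(s)\big),\label{eq_flow}\\
\sum_{j=i}^k\big(r_j(t)-f_j(t)\big)\ge\int_0^t\frac{a\,\dd u}{r_i(u)},\qquad i=1,\dots,k.\label{eq_Fatou}
\end{gather}
\end{lemma}

\begin{proof}
Let $r,\tilde r$ be solutions with inputs $f,\tilde f$, and put $\eta=\|f-\tilde f\|_T$ and $D_i=A_i-\tilde A_i$. We claim that $|D_i|\le(k+1-i)\eta$ on $[0,T]$. This is trivial for $i=k+1$. If it holds for $i+1$, then \eqref{eq_path} gives
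\[
|r_i-\tilde r_i-D_i|\le(k+1-i)\eta\quad\text{on }[0,T].
\]
So on any interval where $D_i>(k+1-i)\eta$ we have $r_i>\tilde r_i$, and $D_i=a\int_0^\cdot(1/r_i-1/\tilde r_i)$ is decreasing there. Since $D_i(0)=0$, it never exceeds $(k+1-i)\eta$. The lower bound is symmetric, and the claim follows. Inserting it into \eqref{eq_path} we get $\|r-\tilde r\|_T\le2k\eta$. In particular, an input has at most one solution.

If $f$ is continuously differentiable and all $f_i(0)>0$, then a solution exists. Indeed, taken in the order $i=k,\dots,1$, the equations \eqref{eq_path} have the form $r_i'=a/r_i+b(t)$ with $b$ continuous. On a bounded time interval the right-hand side is positive for small $r_i$ and bounded for large $r_i$, so $r_i$ reaches neither $0$ nor $\infty$.

Such inputs are dense in $\I$. Hence, the map from inputs to solutions extends by continuity to a map $\Phi$ on $\I$ satisfying \eqref{eq_Lip}. For solutions, \eqref{eq_flow} holds by uniqueness and \eqref{eq_Fatou} is an equality. They pass to all $f\in\I$ by continuity and by Fatou's lemma, respectively.
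\end{proof}

\subsection{Convergence of the inputs}

Let $\xi$ have law $\mu^{\otimes k}$ and be independent of the process $V$ of \eqref{eq_V}.

\begin{proposition}\label{Proposition_inputs}
Almost surely, $G^N$ is a solution with an input $F^N\in\I$, and $F^N$ converges in law to $\xi+V$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Put $t_0=NT_0$ and $m=N-k\ge2$. For $n=N+1-i$ with $i\le k$, the drift of $X^n_n$ in \eqref{eq_multilevel} is
\[
\frac a{X^n_n-X^{n-1}_{n-1}}-a\,e_n,\qquad e_n=S(X^n)-\sum_{j=1}^{n-2}\frac1{X^n_n-X^{n-1}_j}.
\]
Since $X^n_j\le X^{n-1}_j\le X^n_{j+1}$, the last sum lies between $S(X^n)-\delta(X^n)$ and $S(X^n)$. Thus $0\le e_n\le\delta(X^n)$. Define
\[
\E_i(t)=-a\int_{t_0}^{t_0+t}e_{N+1-i}(s)\,\dd s,\quad i\le k,\qquad\quad \E_{k+1}(t)=\int_{t_0}^{t_0+t}\big(\theta S(X^m(s))-v\big)\,\dd s.
\]
The sequence $t_n$ in Lemma \ref{Lemma_edge} is arbitrary, so the lemma applies uniformly in $s\in[t_0,t_0+T]$. Consequently,
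\begin{equation}\label{eq_errors}
\lim_{N\to\infty}\ev\sup_{t\le T}|\E_i(t)|=0,\qquad i=1,\dots,k+1,\quad T>0.
\end{equation}

For $i\le k$ let $B_i$ be the increment process of $W^{N+1-i}_{N+1-i}$ after time $t_0$. Let $B_{k+1}$ be the increment process, after time $t_0$, of the Brownian motion that Theorem \ref{Theorem_known}(c) associates with level $m$. Then $Z^N_i(t)=X^{N+1-i}_{N+1-i}(t_0+t)$ satisfies
\begin{align*}
Z^N_i(t)-Z^N_i(0)&=\int_0^t\frac{a\,\dd s}{G^N_i(s)}+B_i(t)+\E_i(t),\qquad i\le k,\\
Z^N_{k+1}(t)-Z^N_{k+1}(0)&=vt+B_{k+1}(t)+\E_{k+1}(t).
\end{align*}
Subtracting consecutive equations, we see that $G^N$ is a solution with input
\[
F^N_i=G^N_i(0)+V_i+\E_i-\E_{i+1},
\]
where $V$ is built from these $B_i$ by \eqref{eq_V}. In view of Theorem \ref{Theorem_fixed} and \eqref{eq_errors}, it remains to check that $G^N(0),B_1,\dots,B_{k+1}$ are independent.

Clearly, $X(t_0),B_1,\dots,B_k$ are independent. So it suffices to show that $B_{k+1}$ is independent of the $\sigma$-algebra $\mathcal U$ generated by $X^m(t_0),\dots,X^N(t_0)$ and $B_1,\dots,B_k$. The process $Y=(X^1,\dots,X^m)$ solves \eqref{eq_multilevel} with $m$ levels. Its driving Brownian motions remain Brownian motions when the whole paths of the other components $W^n_j$, $n>m$, are added to the filtration. Since $Y(t_0)$ is almost surely an interior point, Theorem \ref{Theorem_known}(a) implies that the conditional law of $Y(t_0+\cdot)$ given $X(t_0),B_1,\dots,B_k$ depends only on $Y(t_0)$. The levels of $X(t_0)$ form a Markov chain, so the conditional law of $Y(t_0)$ given $\mathcal U$ depends only on $X^m(t_0)$. Hence the same is true for $Y(t_0+\cdot)$, and for $B_{k+1}$, which is a functional of it. But $B_{k+1}$ is independent of $X^m(t_0)$ by Theorem \ref{Theorem_known}(c), and therefore it is independent of $\mathcal U$.
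\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{Theorem_dynamic}]
Set $R=\Phi(\xi+V)$. By Lemma \ref{Lemma_map}, Proposition \ref{Proposition_inputs} and the continuous mapping theorem, $G^N=\Phi(F^N)$ converges in law to $R$. By Theorem \ref{Theorem_fixed}, $R(t)$ has law $\mu^{\otimes k}$ for every $t\ge0$.

Next, we check that $R$ solves \eqref{eq_R}. By \eqref{eq_Fatou},
\[
L_i(t):=\sum_{j=i}^k\big(R_j(t)-\xi_j-V_j(t)\big)-\int_0^t\frac{a\,\dd s}{R_i(s)}\ge0.
\]
The sum has mean $vt$, because $R_j(t)$ and $\xi_j$ have the same law and $\sum_{j\ge i}V_j(t)=B_i(t)-B_{k+1}(t)-vt$. The integral also has mean $vt$, because $\int x^{-1}\mu(\dd x)=v/(\theta-1)=v/a$. Hence $L_i(t)=0$ almost surely. By continuity this holds for all $t$ simultaneously, so $R$ is a solution with input $\xi+V$.

By \eqref{eq_Lip}, the path of $R$ up to time $s$ is a continuous function of $\xi$ and of the path of $V$ up to time $s$. Thus $R$ is a strong solution. Any solution $R'$ of \eqref{eq_R}, driven by any Brownian motions, equals $\Phi(R'(0)+V')$ with $V'$ the corresponding process \eqref{eq_V}. This gives uniqueness, both pathwise and in law.

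The process $V(s+\cdot)-V(s)$ has the law of $V$ and is independent of the past up to time $s$. So \eqref{eq_flow} shows that $R$ is a time-homogeneous Markov process. Its one-time marginals are constant, hence it is stationary.

Finally, $Z_{k+1}(t)=vt+B_{k+1}(t)$ and $Z_i=Z_{k+1}+R_i+\dots+R_k$ solve \eqref{eq_Z}. Conversely, the spacings of an ordered solution of \eqref{eq_Z} solve \eqref{eq_R}, so that this solution is unique as well.
\end{proof}

Together with Theorem \ref{Theorem_fixed}, this completes the proof of Theorem \ref{Theorem_intro}.

\section{Appendix: The Feller property}

Gorin and Shkolnikov \cite[Conjecture 5.3]{GS2} conjectured that the transition semigroup of \eqref{eq_R} extends to a Feller semigroup on the closed orthant. The map $\Phi$ provides such an extension.

\begin{proposition}
For $\beta>2$ the operators $P_th(r)=\ev\,h\big(\Phi(r+V)(t)\big)$ form a Feller semigroup on the continuous functions on $[0,\infty)^k$ vanishing at infinity. Every solution $R$ of \eqref{eq_R} started from a point $r$ satisfies $\ev\,h(R(t))=P_th(r)$.
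\end{proposition}

\begin{proof}
The last claim, the semigroup property and the continuity of $P_th$ follow from Lemma \ref{Lemma_map}. The path with coordinates $r_i+\sqrt s$ has $0\le A_i(s)\le2a\sqrt s$. It is therefore a solution with an input $\tilde f$ such that $\|\tilde f-r\|_t\le(1+2a)\sqrt t$. Comparing $r+V$ with $\tilde f$ in \eqref{eq_Lip} yields
\[
\|\Phi(r+V)-r\|_t\le\sqrt t+2k\big(\|V\|_t+(1+2a)\sqrt t\,\big).
\]
The right-hand side does not depend on $r$ and tends to $0$ as $t\downarrow0$. By dominated convergence, $P_th$ vanishes at infinity, and $P_th\to h$ uniformly as $t\downarrow0$.
\end{proof}

\begin{thebibliography}{GS0}

\bibitem[An]{An} G.~W.~Anderson, A short proof of Selberg's generalized beta formula, Forum Math. 3 (1991), 415--417.

\bibitem[AGZ]{AGZ} G.~W.~Anderson, A.~Guionnet, O.~Zeitouni, An Introduction to Random Matrices, Cambridge University Press, 2010.

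\bibitem[BX]{BX} Z.~Bao, R.~Xu, Secular dynamics and the LFL for $\beta$ corner process, arXiv:2611.15096.

\bibitem[Ba]{Bar} Yu.~Baryshnikov, GUEs and queues, Probab. Theory Related Fields 119 (2001), 256--274.

\bibitem[BS]{BS} B.~Budway, M.~Shkolnikov, Multilevel Dyson Brownian motions via the superposition principle, arXiv:2403.10724.

\bibitem[Ce]{Ce} E.~C\'epa, Probl\`eme de Skorohod multivoque, Ann. Probab. 26 (1998), 500--532.

\bibitem[CL]{CL} E.~C\'epa, D.~L\'epingle, Diffusing particles with electrostatic repulsion, Probab. Theory Related Fields 107 (1997), 429--449.

\bibitem[Di]{Di} A.~L.~Dixon, Generalization of Legendre's formula $KE'-(K-E)K'=\frac12\pi$, Proc. London Math. Soc. 3 (1905), 206--224.

\bibitem[DE]{DE} I.~Dumitriu, A.~Edelman, Matrix models for beta ensembles, J. Math. Phys. 43 (2002), 5830--5847.

\bibitem[Fo]{For} P.~J.~Forrester, Log-Gases and Random Matrices, Princeton University Press, 2010.

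\bibitem[GS0]{GS0} V.~Gorin, M.~Shkolnikov, Limits of multilevel TASEP and similar processes, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015), 18--27.

\bibitem[GS1]{GS1} V.~Gorin, M.~Shkolnikov, Multilevel Dyson Brownian motions via Jack polynomials, Probab. Theory Related Fields 163 (2015), 413--463. arXiv:1401.5595.

\bibitem[GS2]{GS2} V.~Gorin, M.~Shkolnikov, Interacting particle systems at the edge of multilevel Dyson Brownian motions, Adv. Math. 304 (2017), 90--130. arXiv:1409.2016.

\bibitem[Hu]{Hu} J.~Huang, Eigenvalues for the minors of Wigner matrices, arXiv:1907.10214.

\bibitem[Jo]{Jo} K.~Johansson, Shape fluctuations and random matrices, Comm. Math. Phys. 209 (2000), 437--476.

\bibitem[LS]{LS} B.~Landon, T.~Stojimirovic, Multilevel limits of spiked random matrix corners processes, arXiv:2608.01531.

\bibitem[LR]{LR} M.~Ledoux, B.~Rider, Small deviations for beta ensembles, Electron. J. Probab. 15 (2010), 1319--1343.

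\bibitem[NV]{NV} J.~Najnudel, B.~Vir\'ag, The bead process for beta ensembles, arXiv:1904.00848.

\bibitem[OO]{OO} N.~O'Connell, J.~Ortmann, Product-form invariant measures for Brownian motion with drift satisfying a skew-symmetry type condition, arXiv:1201.5586.

\bibitem[Sh]{Sh} M.~Shkolnikov, A construction of infinite Brownian particle systems, arXiv:1504.06211.

\bibitem[Wa]{Wa} J.~Warren, Dyson's Brownian motions, intertwining and interlacing, Electron. J. Probab. 12 (2007), 573--590.

\end{thebibliography}

\end{document}
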